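\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wo}{W^{1,2}(\Omega)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Fourth order parabolic equations]{Global Existence for All Exponents and Loss of Mass in a Class of Fourth-Order Nonlinear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Existence, thin-film equation, quantum drift-diffusion model, renormalized solutions, functional inequalities, loss of mass}
\subjclass{35D30, 35A01, 35K25, 35B44}

\begin{abstract}
We construct global non-negative renormalized solutions of
$$\partial_tu+\dv[u^n\nabla(u^{\alpha-1}\Delta u^\alpha)]=0$$
for all $\alpha>0$ and $n>0$ on any bounded Lipschitz domain in $\R^N$. They conserve mass if $\alpha>\frac{N-2}{2N}$ or $n\le2\alpha$. In that case they are weak solutions for all $n$ if $N\le2$, and for $n$ below an explicit bound if $N\ge3$. The number $\frac{N-2}{2N}$ cannot be lowered: below it, radial solutions with smooth positive data can lose mass in finite time. The results contain the existence theorems of Liu and Xu, which require a convex domain, $1\le\alpha<\frac32$, and $n$ close to $1$.
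\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Let $\Omega\subset\R^N$, $N\ge1$, be a bounded Lipschitz domain with outer normal $\nu$, and let $\alpha,n>0$. This paper is about non-negative solutions of
\begin{align}
\partial_tu+\dv[u^n\nabla(u^{\alpha-1}\Delta u^\alpha)]&=0&&\text{in }\Omega\times(0,\infty),\label{p1}\\
\nabla u^\alpha\cdot\nu=u^n\nabla(u^{\alpha-1}\Delta u^\alpha)\cdot\nu&=0&&\text{on }\partial\Omega\times(0,\infty),\label{p2}\\
u(\cdot,0)&=u_0&&\text{in }\Omega.\label{p3}
\end{align}
For $\alpha=1$ this is the thin-film equation. For $\alpha=\frac12$, $n=1$ it is the quantum drift-diffusion equation without drift. We write $\Omega_T=\Omega\times(0,T)$.

Liu and Xu \cite{LX} treated the two-parameter family. They assume that $\Omega$ is convex and that $u_0$ lies between two positive constants. They obtain a weak solution if
\begin{equation}\label{lxr}
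1\le\alpha<\tfrac32,\quad 1\le n<1+\tfrac\sigma4,\qquad\text{or}\qquad\alpha=1,\quad\tfrac12<n<1+\tfrac\sigma4,
\end{equation}
where $\sigma=\min\{1,\frac4N\}$ for $N\neq4$ and $\sigma\in(0,1)$ for $N=4$. Their solution satisfies
\begin{equation}\label{lx}
\int_{\Omega_T}u\,\partial_t\xi+\io u_0\,\xi(\cdot,0)=\int_{\Omega_T}P\,(nu^{n-1}\nabla u\cdot\nabla\xi+u^n\Delta\xi),\qquad P=u^{\alpha-1}\Delta u^\alpha,
\end{equation}
for all $\xi\in C^\infty(\overline{\Omega_T})$ with $\xi(\cdot,T)=0$ and $\nabla\xi\cdot\nu=0$. In the first range they also have $u\in L^{2\alpha+\sigma}(\Omega_T)$, $u^\alpha\in L^2(0,T;W^{2,2}(\Omega))$ and $\nabla u^\alpha\cdot\nu=0$. Our aim is to treat the whole quadrant $\alpha,n>0$ without convexity, and to locate an obstruction to the existence of weak solutions.

We start with a formal computation. Put $J=u^n\nabla P$ and
$$E=\io|\nabla u^\alpha|^2,\qquad A=\int_{\{u>0\}}u^{1-\alpha}P^2,\qquad D=\int_{\{u>0\}}u^{-n}|J|^2 .$$
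Define $G_\beta:[0,\infty)\to[0,\infty]$ by $G_\beta''(s)=\alpha s^{\beta-1-n}$, $G_\beta(1)=G_\beta'(1)=0$, $G_\beta(0)=G_\beta(0+)$, and let $G=G_\alpha$. A smooth positive solution satisfies
\begin{equation}\label{formal}
\frac{dE}{dt}=-2\alpha D,\qquad\frac d{dt}\io G(u)=-A.
\end{equation}
Both right-hand sides have a sign for all exponents and all domains. The second identity is an auxiliary estimate in \cite[Lemma 3.4]{LX}. We shall see that \eqref{formal} is enough for an existence theory.

Let $u\ge0$, $P$ and $J$ be measurable, with $P=0$ and $J=0$ on $\{u=0\}$. We call the triple \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(D1)] The map $t\mapsto u(t)$ is continuous on $[0,\infty)$ for convergence in measure, $u(0)=u_0$, and
$$\io u(t)\le\io u_0,\qquad\io G(u(t))+\int_0^tA\le\io G(u_0)\qquad\text{for }t\ge0 .$$
For each $\tau>0$ we have $u^\alpha\in L^\infty(\tau,\infty;\wo)$ and $D\in L^1(\tau,\infty)$. If $u_0^\alpha\in\wo$, then $E(t)+2\alpha\int_0^tD\le E(0)$ for $t\geq0$.
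\item[(D2)] For a.e.\ $t$, all $\theta\in C^1_c(0,\infty)$ and all $\phi\in C^1(\overline\Omega)$,
\begin{gather}
\io\nabla u^\alpha\cdot\nabla(\theta(u)\phi)=-\io u^{1-\alpha}P\,\theta(u)\phi,\label{dP}\\
\nabla(\theta(u)P)=\theta(u)u^{-n}J+P\nabla\theta(u)\quad\text{in }\mathcal D'(\Omega).\label{dJ}
\end{gather}
\item[(D3)] If $\alpha\le1$, then \eqref{dP} also holds for $\theta\equiv1$. If $\alpha>1$, then $u^{(3\alpha-1)/2}\in L^2(0,T;W^{2,2}_{\rm loc}(\Omega))$ for all $T$.
\end{enumerate}
Condition (D2) identifies $P$ and $J$ where $u>0$ and includes the first boundary condition. Condition (D3) is a weak form of zero contact angle. An admissible triple is a \emph{renormalized solution} if
\begin{equation}\label{ren}
\frac d{dt}\io S(u)\phi=\io J\cdot\nabla(S'(u)\phi)\quad\text{in }\mathcal D'(0,\infty)
\end{equation}
for all $\phi\in C^1(\overline\Omega)$ and all $S\in C^2[0,\infty)$ that are affine near $0$ and constant near $\infty$. Thus only large values of $u$ are cut off. An admissible triple is a \emph{weak solution} if $u\in C([0,\infty);L^1(\Omega))$, $J\in L^1(\Omega\times(\tau,T))$ for $0<\tau<T$, and \eqref{ren} holds with $S(u)=u$. Weak solutions conserve mass. Set
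$$\alpha_*=\frac{N-2}{2N},\qquad n_*=\begin{cases}\infty&\text{if }N\le2,\\ \max\left\{\frac{2\alpha N}{N-2},\ 3\alpha-1+\frac{8\alpha}{N-2}\right\}&\text{if }N\ge3.\end{cases}$$

\begin{thm}\label{thm1}
Let $\Omega$ be a bounded Lipschitz domain in $\R^N$ and let $\alpha,n>0$ be arbitrary. Assume:
\begin{enumerate}
\item[(H1)] $u_0\ge0$, $u_0\not\equiv0$, and $u_0,\,G(u_0)\in L^1(\Omega)$;
\item[(H2)] $u_0^\alpha\in\wo$, or $\alpha>1-\frac2N$.
\end{enumerate}
Then \eqref{p1}--\eqref{p3} has a renormalized solution. If in addition
\begin{enumerate}
\item[(H3)] $\alpha>\alpha_*$ or $n\le2\alpha$,
\end{enumerate}
then $\io u(t)=\io u_0$ for all $t$, and $u\in C([0,\infty);L^1(\Omega))$.
\end{thm}

\begin{thm}\label{thm2}
Under (H1)--(H3), the solution constructed in Theorem \ref{thm1} has the following properties.
\begin{enumerate}
\item[(C1)] It is a weak solution if $n<n_*$. If $\Omega$ is convex, $N\ge3$ and $\alpha\ge1$, then $n<3\alpha+\frac{8\alpha}{N-2}$ suffices.
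\item[(C2)] If $\alpha\ge1$ and $\frac{\alpha+1}4<n\le\alpha+\frac1N$, then \eqref{lx} holds for all $T$.
\item[(C3)] Let $\Omega$ be convex, $u_0,1/u_0\in L^\infty(\Omega)$, $1\le\alpha<\frac32$, and $1-\frac\alpha2\le n\le\alpha+1+\frac1N$. Then for all $T$ we have $u\in L^{3\alpha+4/N}(\Omega_T)$, $u^\alpha\in L^2(0,T;W^{2,2}(\Omega))$, $\nabla u^\alpha\cdot\nu=0$, and \eqref{lx}.
\end{enumerate}
\end{thm}

A few remarks are in order. Statement (C3) alone contains Theorems 1.1 and 1.2 of \cite{LX}, with the same notion of solution and in a range larger than \eqref{lxr}. Hypothesis (H1) holds for the data of \cite{LX}, and it permits a vacuum region when $n<\alpha+1$. If $N\le2$ or $\alpha\ge1$, then (H2) and (H3) hold automatically. In particular, for $N\le2$ weak solutions exist for all $\alpha,n>0$ under (H1) alone. For the thin-film equation on convex domains, (C1) covers $0<n\le3$ in every dimension, and $0<n<11$ for $N=3$.

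For $N\ge3$ hypothesis (H3) cannot be dropped.

\begin{thm}\label{thm3}
Let $\Omega$ be the unit ball of $\R^N$, $N\ge3$. Assume:
\begin{enumerate}
\item[(H4)] $\frac{N-3}{2N}<\alpha<\alpha_*$ and $n>3-4\alpha-\frac6N$.
\end{enumerate}
For each $T>0$ there is a smooth, positive, radial $u_0$, constant near $\partial\Omega$, with the following properties. Radial renormalized solutions exist, and each of them satisfies
$$\io u(t)\le\io u_0-\tfrac12$$
on a subset of $(0,T)$ of measure at least $T/2$. There is no radial weak solution.
\end{thm}

At $\alpha=\alpha_*$ the lower bound for $n$ in (H4) equals $2\alpha_*$. So the region (H4) reaches the corner of the region excluded by (H3). We may also apply Theorem \ref{thm3} in the unit ball $B$ of $\R^k$, $3\le k\le N$, and regard the solution as one on $B\times(0,1)^{N-k}$. The intervals $(\frac{k-3}{2k},\frac{k-2}{2k})$ cover $(0,\alpha_*)$, and on each of them $3-4\alpha-\frac6k<1$. Hence, for every $n\ge1$, our solutions conserve mass when $\alpha>\alpha_*$, while for every $\alpha<\alpha_*$ there is a convex domain on which mass can be lost.

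Some questions are not settled here. We do not decide conservation of mass for $\alpha=\alpha_*$, $n>2\alpha$, nor in part of the range $\alpha<\alpha_*$, $2\alpha<n<1$. For $N\ge3$ and $n$ beyond (C1) we obtain only renormalized solutions. Theorem \ref{thm3} does not exclude non-radial weak solutions.

Apart from \cite{LX}, the earlier results known to us concern special curves in the $(\alpha,n)$-plane. For $\alpha=1$, the theory began with Bernis and Friedman \cite{BF} in one dimension, and Elliott and Garcke \cite{EG} treated bounded mobilities in any dimension. Power mobilities for $N=2,3$, with $n<4$ if $N=3$, are studied in \cite{BDGG,DGG}; see \cite{GGU} for recent progress. Concave mobilities are treated in \cite{LMS}, and on non-convex domains in \cite{Mu}. For $n=1$, the case $\alpha=\frac12$ is due to \cite{GST,JM}, and $\frac12\le\alpha\le1$ to Matthes, McCann and Savar\'e \cite{MMS}; see also \cite{LMZ}. Georgiadis and Spirito \cite{GS} removed the upper bound on $\alpha$ for $n=1$ on the one-dimensional torus, and they also allow some non-positive exponents. Zinsl \cite{Z} considers energies that are determined by the mobility.

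We approximate the problem by confining $u$ to $[\e,1/\e]$ with two obstacles, as in the Cahn--Hilliard model of Blowey and Elliott \cite{BE}. This leaves the nonlinearities unchanged and preserves both estimates in \eqref{formal}. The main difficulty is strong convergence of gradients. For $\alpha>1$ the weight in $A=\io u^{\alpha-1}(\Delta u^\alpha)^2$ degenerates at $u=0$, and a Lipschitz domain admits no global $W^{2,2}$ estimate. Lemma \ref{l3} takes the place of such an estimate. Prescribing the flux on the positivity set is an idea of \cite{BF}. Renormalization goes back to \cite{DL}, and our form of it is close to \cite{F}. The truncation argument in Lemma \ref{strong} follows \cite{BM}. Theorem \ref{thm3} rests on a weighted identity of Pohozaev type.

Section \ref{sec2} contains the functional inequalities and Section \ref{sec3} the approximation. The three theorems are proved in the remaining sections.

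\section{Functional Inequalities}\label{sec2}
Throughout the paper we write
$$v=u^\alpha,\qquad a=1-\frac1\alpha<1,\qquad Q=\frac{|\nabla v|^2}v,\qquad\ell=\frac{\nabla v\cdot\nabla^2v\,\nabla v}{|\nabla v|^2},\qquad A_b=\io v^b(\Delta v)^2,$$
with $Q\ell=0$ where $\nabla v=0$. Formally $P=v^a\Delta v$ and $A=A_a$. Let $W$ be the set of $v\in\wo$ that lie between two positive constants and satisfy $\Delta v\in L^2(\Omega)$ and
$$\io\nabla v\cdot\nabla\phi=-\io\phi\,\Delta v\qquad\text{for all }\phi\in\wo .$$
Such functions belong to $W^{2,2}_{\rm loc}$. Being bounded, they also belong to $W^{1,4}_{\rm loc}$. The constants in this section do not depend on the upper and lower bounds of $v$.

\begin{lem}\label{l1}
Let $v\in W$ and $b\in\R$.
\begin{enumerate}
\item[(i)] If $q\ne0,1$, then $\|\nabla v^{q/2}\|_2^2\le cA_b^{1/2}\left(\io v^{2q-2-b}\right)^{1/2}$.
\item[(ii)] If $r>0$, $q=2+b+\frac{2r}N>1$ and $\io v^r\le K$, then
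$$\|v^{q/2}\|_{\wo}^2+\io v^{2+b+4r/N}\le c(K)(1+A_b).$$
\item[(iii)] Let $\alpha>1-\frac2N$, $\io u\le K$ and $m=(2\alpha-1)N+2$. Then
$$\io u^\alpha\le c(K)(1+E)^{N(\alpha-1)^+/m},\qquad1+E\le c(K)(1+A_a)^{m/(2m-\alpha N)}.$$
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply the Cauchy--Schwarz inequality to $(q-1)\io v^{q-2}|\nabla v|^2=-\io v^{q-1}\Delta v$.

In (ii) put $s=q+\frac{2r}N=2q-2-b$. The Gagliardo--Nirenberg inequality, in which the lower exponent may be any positive number, and (i) give
$$\io v^s\le cK^{2/N}\|v^{q/2}\|^2_{\wo}\le cA_b^{1/2}\Big(\io v^s\Big)^{1/2}+c\Big(\io v^s\Big)^{q/s}.$$
As $q<s$, (ii) follows from Young's inequality.

In (iii), the mass bound and Poincar\'e's inequality give $\|v\|_{\wo}^2\le c(1+E)$. The exponent $1+\frac1\alpha$ is below the Sobolev exponent. Interpolating with $\io v^{1/\alpha}\le K$, we get $\io u^s\le c(1+E)^{N(s-1)^+/m}$ for $0<s\le\alpha+1$. Take $s=\alpha$ for the first claim. By (i) with $q=2$,
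$$E\le cA_a^{1/2}\Big(\io u^{\alpha+1}\Big)^{1/2}\le cA_a^{1/2}(1+E)^{\alpha N/(2m)}.$$
Since $m>\alpha N$, this gives the second claim.
\end{proof}

The next lemma uses the method of systematic integration by parts; cf.\ \cite{JM2,LX}.

\begin{lem}\label{l2}
Let $O\subset\R^N$ be open, let $v\in W^{2,2}_{\rm loc}(O)$ lie between two positive constants, and let $\zeta\in C_c^\infty(O)$. If $a<1$ and $N+(N-2)a>0$, then
\begin{equation}\label{int1}
\int\zeta^4v^a(|\nabla^2v|^2+Q^2)\le c\int\zeta^4v^a(\Delta v)^2+c\int|\nabla\zeta|^4v^{a+2}.
\end{equation}
This applies whenever $\alpha>1-\frac2N$. If $0<a<1$, then also
\begin{equation}\label{int2}
\int_{\{v<1\}}\zeta^4|\nabla v|^4\le c\int\zeta^4v^a(\Delta v)^2+c\int|\nabla\zeta|^4(1+v).
\end{equation}
\end{lem}
\begin{proof}
By mollification we may take $v$ smooth. Let $\lambda=|a|/2$ if $a\ne0$ and $\lambda=\frac12$ if $a=0$. The field
$$X_a[v]=v^a(\nabla^2v\,\nabla v-\Delta v\,\nabla v-\lambda Q\nabla v)$$
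satisfies
$$v^{-a}\dv X_a[v]=|\nabla^2v|^2-(\Delta v)^2+(a-2\lambda)Q\ell-(a+\lambda)Q\Delta v+\lambda(1-a)Q^2.$$
For a fixed direction of $\nabla v$, this is a quadratic form in $(\nabla^2v,Q)$. We claim that it is positive definite on the subspace $\Delta v=0$. This is clear for $N=1$. For $N\ge2$ we have $|\nabla^2v|^2\ge\frac N{N-1}\ell^2$ on that subspace, so it suffices that
$$(a-2\lambda)^2<\frac{4N}{N-1}\lambda(1-a).$$
This holds for $0\le a<1$. For $a<0$ it is equivalent to $N+(N-2)a>0$. Adding a large multiple of $(\Delta v)^2$ makes the form positive definite everywhere. Thus, with $R=|\nabla^2v|+Q$ and some $c_0>0$,
\begin{equation}\label{pt}
\dv X_a[v]+cv^a(\Delta v)^2\ge c_0v^aR^2,\qquad|X_a[v]|\le cv^{a+1/2}R^{3/2}.
\end{equation}
Multiply the first inequality by $\zeta^4$ and integrate by parts. Young's inequality
$$|\zeta|^3|\nabla\zeta|v^{a+1/2}R^{3/2}\le\delta\zeta^4v^aR^2+c(\delta)|\nabla\zeta|^4v^{a+2}$$
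then gives \eqref{int1}.

For \eqref{int2} let $\tilde v=v-1+\frac1a$. Use the field $X$ that equals $X_a[v]$ on $\{v\le1\}$ and $\frac1aX_{-1}[\tilde v]$ on $\{v>1\}$. It has the form
$$X=\omega_1(v)(\nabla^2v\,\nabla v-\Delta v\,\nabla v)-\omega_2(v)|\nabla v|^2\nabla v .$$
Both one-sided values at $v=1$ are $\omega_1=1$, $\omega_2=\frac a2$, so $X$ is locally Lipschitz. The exponent $-1$ is allowed in \eqref{pt} in every dimension. Repeat the last step, using \eqref{pt} on each of the two sets. On $\{v>1\}$ the weight of $(\Delta v)^2$ is $(a\tilde v)^{-1}\le v^a$, and that of $|\nabla\zeta|^4$ is $\tilde v/a\le c(1+v)$. On $\{v<1\}$ we have $v^aQ^2\ge|\nabla v|^4$. This proves \eqref{int2}.
\end{proof}

The linear growth in $v$ of the last term in \eqref{int2} lets us reach the boundary. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Since $\Omega$ is Lipschitz, $d^{-s}$ is integrable for $s<1$.

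\begin{lem}\label{l3}
Let $0<a<1$. Fix $\kappa\in(1,\frac2{1+a})$ and $0<\varsigma<\min\{\kappa-1,\,2-\kappa(1+a)\}$. Then, for all $\eta>0$ and $v\in W$,
\begin{equation}\label{bd}
\int_{\{v<\eta d^\kappa\}}d^{-\kappa-\varsigma}|\nabla v|^2\le c(\eta)(1+A_a).
\end{equation}
\end{lem}
\begin{proof}
We first prove a local estimate. Let $v$ be as in Lemma \ref{l2} in a neighborhood of $\overline{B_3}$, and put
$$\Phi=\int_{B_1\cap\{v<1\}}|\nabla v|^2,\qquad\Psi=\int_{B_3\cap\{v<3^{-\kappa}\}}|\nabla v|^2,\qquad\mathcal A=\int_{B_3}v^a(\Delta v)^2,$$
and $V=|B_1\cap\{v<1\}|$. Choose a smooth convex $f$ that vanishes near $0$ and has $f'=1$ on $[3^{-\kappa},\infty)$. Then $v-1\le f(v)\le v$ and $\|\Delta f(v)\|_{L^1(B_3)}\le c(\mathcal A^{1/2}+\Psi)$. Let $H\ge0$ be harmonic in $B_3$ with boundary values $f(v)$. Then $\|f(v)-H\|_{L^1(B_3)}\le c(\mathcal A^{1/2}+\Psi)$. Harnack's inequality yields
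$$V\int_{B_2}H\le c\int_{B_1\cap\{v<1\}}H\le c(1+\mathcal A^{1/2}+\Psi),$$
and the same bound follows for $V\int_{B_2}(1+v)$. By \eqref{int2},
$$\Phi^2\le V\int_{B_1\cap\{v<1\}}|\nabla v|^4\le c(1+\mathcal A+\Psi).$$
Hence, for every $\delta>0$,
\begin{equation}\label{loc}
\Phi\le\delta\Psi+c(\delta)(1+\mathcal A).
\end{equation}

By homogeneity it suffices to prove \eqref{bd} for $\eta=1$. Take a Whitney covering of $\Omega$ by balls $B(x_i,r_i)$, $r_i=d(x_i)/6$, such that the balls $B_i'=B(x_i,3r_i)$ have bounded overlap. With $h_i=(9r_i)^\kappa$ we have $3^{-\kappa}h_i\le d^\kappa\le h_i$ on $B_i'$. Apply \eqref{loc} to $v(x_i+r_i\,\cdot)/h_i$ and multiply by $h_ir_i^{N-2-\varsigma}$. Writing $w$ for the integrand $1_{\{v<d^\kappa\}}d^{-\kappa-\varsigma}|\nabla v|^2$, we obtain
$$\int_{B(x_i,r_i)}w\le c\delta\int_{B_i'}w+c(\delta)\int_{B_i'}\Big(d^{\kappa-2-\varsigma}+d^{2-\varsigma-\kappa(1+a)}v^a(\Delta v)^2\Big).$$
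The first power of $d$ on the right is integrable and the second is bounded. Also $\io w<\infty$, because $\inf v>0$. Sum over $i$ and take $\delta$ small.
\end{proof}

Convexity is needed only for parts of Theorem \ref{thm2}, through the following known facts. The second is \cite[Lemma 2.2]{LX}; for the third, cf.\ \cite{DGG}.

\begin{lem}\label{l4}
If $\Omega$ is convex and $v\in W$, then $v\in W^{2,2}(\Omega)$ and
$$\|\nabla^2v\|_2\le\|\Delta v\|_2,\qquad\|Q\|_2\le3\|\Delta v\|_2,\qquad\io|\nabla v|^2\Delta v\ge-\tfrac23A_1 .$$
\end{lem}
\begin{proof}
The regularity and the first inequality are classical \cite[Chapter 3]{G}. It follows that $\nabla v\in L^4(\Omega)$ and that all powers of $v$ belong to $W$. The divergence theorem for $v^bQ\nabla v$ gives
$$\io v^bQ(\Delta v+2\ell)=(1-b)\io v^bQ^2 .$$
For $b=0$ this yields the second inequality. The first inequality for $v^{3/2}$ reads
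$$\io v\left[(\Delta v)^2-|\nabla^2v|^2+Q(\Delta v-\ell)\right]\ge0.$$
Eliminating $\ell$ by the identity with $b=1$ gives the third.
\end{proof}

\section{The Approximate Problem}\label{sec3}

\begin{lem}\label{app}
Let $0<\e<1$ and $w_0\in\wo$ with $\e\le w_0\le1/\e$. Suppose that the mean of $w_0$ lies in $(\e,1/\e)$. Then there is a pair $(u,P)$ with $\e\le u\le1/\e$, $u\in C([0,\infty);L^2(\Omega))$ and $u(0)=w_0$, such that $v(t)\in W$ for a.e.\ $t$ and, for all $T$, $\Delta v\in L^2(\Omega_T)$ and $P\in L^2(0,T;\wo)$. It satisfies
\begin{gather}
\langle\partial_tu,\phi\rangle=\io u^n\nabla P\cdot\nabla\phi\quad\text{for all }\phi\in\wo\text{ and a.e.\ }t,\label{a1}\\
P=v^a\Delta v\quad\text{a.e.\ on }\{\e<u<1/\e\},\label{a2}\\
E(t)+2\alpha\int_s^t\!\io u^n|\nabla P|^2\le E(s)\quad\text{for $s=0$ and a.e.\ $s>0$, and all }t\ge s.\label{a3}
\end{gather}
If $\Omega$ is a ball and $w_0$ is radial, the pair can be taken radial.
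\end{lem}
\begin{proof}
Let $I=[\e^\alpha,\e^{-\alpha}]$, let $\pi$ be the projection of $\R$ onto $I$, and put $\varrho(s)=s-\pi(s)$. Let $U\in C^1(\R)$ equal $s^{1/\alpha}$ on $I$ and be affine on either side. Both $U'(s)=\frac1\alpha\pi(s)^{-a}$ and $M(s)=\pi(s)^{n/\alpha}$ lie between positive constants. Let $V_k$ be the span of the first $k$ Neumann eigenfunctions, $\lambda_k$ the $k$-th eigenvalue, and $\Pi_k$ the orthogonal projection onto $V_k$. If $z\in\wo$ takes values in $I$, then
\begin{equation}\label{proj}
\lambda_k\|\varrho(\Pi_kz)\|_2^2\le\lambda_k\|z-\Pi_kz\|_2^2\le\|\nabla(z-\Pi_kz)\|_2^2 .
\end{equation}
We seek $v=v_k(t)$ and $P=P_k(t)$ in $V_k$ with $v(0)=\Pi_kw_0^\alpha$ and
\begin{align}
\io U'(v)\partial_tv\,\phi&=\io M(v)\nabla P\cdot\nabla\phi,\label{g1}\\
\alpha\io U'(v)P\phi&=\io(\Delta v-\lambda_k\varrho(v))\phi\label{g2}
\end{align}
for all $\phi\in V_k$. Peano's theorem gives a local solution. Take $\phi=P$ in \eqref{g1} and $\phi=\partial_tv$ in \eqref{g2} to get
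\begin{equation}\label{ge}
\frac d{dt}\left(\|\nabla v\|_2^2+\lambda_k\|\varrho(v)\|_2^2\right)=-2\alpha\io M(v)|\nabla P|^2 .
\end{equation}
By \eqref{proj}, the bracket is initially at most $\|\nabla w_0^\alpha\|_2^2$. So the solution is global, $v$ is bounded in $L^\infty(0,\infty;\wo)$, $\nabla P$ is bounded in $L^2$, and $\|\varrho(v)\|_2\le c\lambda_k^{-1/2}$. Constants in this proof may depend on $\e$ and $w_0$, but not on $k$.

Next we bound the mean $\bar P$ of $P$. Put $y(t)=\io U'(v)v\big/\io U'(v)$. For some $c_0>0$,
$$\io U'(v)(v-\e^\alpha)\ge c_0\io(U(v)-\e)-c\|\varrho(v)\|_1,$$
and a similar bound holds at the other end of $I$. The integral $\io U(v)$ is constant in time and tends to $\io w_0$ as $k\to\infty$. Hence, for large $k$, $y$ lies in $I$ at distance at least some $\delta>0$ from its ends. Therefore $\varrho(v)(v-y)\ge\delta|\varrho(v)|$. The choice $\phi=v-y$ in \eqref{g2} gives
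$$\delta\lambda_k\|\varrho(v)\|_1\le-\alpha\io U'(v)(v-y)(P-\bar P)\le c\|\nabla P\|_2 .$$
Now $\phi=1$ gives $\|P\|_2\le c\|\nabla P\|_2$, and $\phi=\Delta v$ gives
$$\|\Delta v\|_2^2+\lambda_k\|\nabla\varrho(v)\|_2^2\le c\|P\|_2^2.$$
Thus $R_k=\lambda_k\Pi_k\varrho(v)$ satisfies $\|R_k\|_2\le c\|P\|_2$, and
\begin{equation}\label{pen}
\lambda_k\|\varrho(v)\|_2^2\le\lambda_k^{-1}\|R_k\|_2^2+\|\nabla\varrho(v)\|_2^2\to0\quad\text{in }L^1(0,T).
\end{equation}

By \eqref{g1}, $\partial_t\Pi_kU(v_k)$ is bounded in $L^2(0,T;\wo^*)$. Also $U(v_k)$ is bounded in $L^\infty(0,T;\wo)$, so $\|(1-\Pi_k)U(v_k)\|_2\le c\lambda_k^{-1/2}$. By the Aubin--Lions--Simon theorem \cite{S}, a subsequence of $v_k$ converges in $C([0,T];L^2(\Omega))$ for all $T$. The limit $v$ takes values in $I$. The bound on $\Delta v_k$ gives $\nabla v_k\to\nabla v$ in $L^2(\Omega_T)$. Let $u=v^{1/\alpha}$ and let $P$ be a weak limit of $P_k$. Then \eqref{a1} follows from \eqref{g1}, and \eqref{a3} follows from \eqref{ge} and \eqref{pen}.

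Finally, $R_k\rightharpoonup R=\Delta v-v^{-a}P$ in $L^2(\Omega_T)$. Let $z\in L^2(0,T;\wo)$ take values in $I$. The convexity of $\varrho^2$ and \eqref{proj} give
$$\int_{\Omega_T}R_k(\Pi_kz-v_k)\le\frac{\lambda_k}2\int_{\Omega_T}\varrho(\Pi_kz)^2\to0 .$$
So $\int_{\Omega_T}R(z-v)\le0$. By density this holds for all measurable $z$ with values in $I$, and \eqref{a2} follows. In the radial case use radial eigenfunctions and radial $z$. Then \eqref{a1} extends to all $\phi$ by averaging over rotations.
\end{proof}

From now on assume (H1) and (H2). Let $u_{0\e}=\min\{\max\{u_0,\e\},1/\e\}$ if $u_0^\alpha\in\wo$. Otherwise let $u_{0\e}$ be the image of this truncation under the Neumann heat semigroup at time $\e$. In both cases $u_{0\e}\to u_0$ in $L^1(\Omega)$ and $\io G(u_{0\e})\le\io G(u_0)$. In the first case also $\|\nabla u_{0\e}^\alpha\|_2\le\|\nabla u_0^\alpha\|_2$. For small $\e$, let $(u_\e,P_\e)$ be given by Lemma \ref{app} with $w_0=u_{0\e}$. Put
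$$g_\e=v_\e^{a/2}\Delta v_\e,\quad j_\e=u_\e^{n/2}\nabla P_\e,\quad E_\e=\|\nabla v_\e\|_2^2,\quad A_\e=\|g_\e\|_2^2,\quad D_\e=\|j_\e\|_2^2 .$$
The chain rule for the pair $\wo$, $\wo^*$ turns \eqref{a1} into
\begin{equation}\label{chain}
\frac d{dt}\io S(u_\e)\phi=\io u_\e^{n/2}j_\e\cdot\nabla(S'(u_\e)\phi),\qquad S\in C^{1,1}_{\rm loc}(0,\infty),\quad\phi\in C^1(\overline\Omega).
\end{equation}
On the contact set $\{u_\e=\e^{\pm1}\}$ both $\nabla v_\e$ and $\Delta v_\e$ vanish a.e. So $P_\e$ may be replaced by $v_\e^a\Delta v_\e$ whenever it is multiplied by one of them.

\begin{lem}\label{est}
The mass of $u_\e$ is constant, and
\begin{gather}
\io G(u_\e(t))+\int_0^tA_\e=\io G(u_{0\e})\le\io G(u_0),\label{e1}\\
\sup_{t\ge\tau}\|v_\e(t)\|_{\wo}^2+\int_\tau^\infty D_\e\le c(\tau)\qquad\text{for }\tau>0.\label{e2}
\end{gather}
If $u_0^\alpha\in\wo$, then $\tau=0$ is allowed. If $\alpha>1-\frac2N$, there is $\gamma>0$ such that
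\begin{gather}
\int_{\Omega_T}u_\e^{3\alpha-1+4/N}\le c(T),\label{e3}\\
\int_0^t\Big(D_\e\io(1+u_\e)^\alpha\Big)^{1/2}\le ct^\gamma\qquad\text{for }t\le1.\label{e4}
\end{gather}
Here and below constants are independent of $\e$.
\end{lem}
\begin{proof}
Take $\phi=1$ in \eqref{chain}. The choice $S(u)=u$ gives the mass. For $S=G$ the right-hand side is $-\io P_\e\Delta v_\e=-A_\e$, which gives \eqref{e1}. If $u_0^\alpha\in\wo$, then \eqref{e2} follows from \eqref{a3}, the mass bound and Poincar\'e's inequality.

Let $\alpha>1-\frac2N$. Lemma \ref{l1}(ii) with $b=a$, $r=1/\alpha$ gives \eqref{e3}. Put $\vartheta=m/(2m-\alpha N)$. By \eqref{a3}, Lemma \ref{l1}(iii) and \eqref{e1},
$$t\,(1+E_\e(t))^{1/\vartheta}\le c\int_0^t(1+A_\e)\le c\qquad\text{for }t\le1.$$
Using \eqref{a3} again, we get $E_\e(t)+\int_t^\infty D_\e\le ct^{-\vartheta}$ for $t\le1$, and \eqref{e2} follows. By the Cauchy--Schwarz inequality and Lemma \ref{l1}(iii), the part of the integral in \eqref{e4} over $(t/2,t)$ is at most $ct^\gamma$, where
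$$2\gamma=1-\frac{m+N(\alpha-1)^+}{2m-\alpha N}.$$
This is positive, since $m-\alpha N=N(\alpha-1)+2>N(\alpha-1)^+$. Summing over dyadic intervals gives \eqref{e4}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}
We pass to subsequences without changing notation. Let $\Omega_{\tau,T}=\Omega\times(\tau,T)$, where $\tau$ is as in \eqref{e2}.

Let $S$ be smooth with $S'\in C_c^\infty(0,\infty)$. By \eqref{chain} and \eqref{e2}, $S(u_\e)$ is bounded in $L^\infty(\tau,T;\wo)$, and its time derivative is bounded in $L^2(\tau,T;W^{1,p}(\Omega)^*)$ for $p>\max\{N,2\}$. Hence $S(u_\e)$ is precompact in $C([\tau,T];L^2(\Omega))$ by \cite{S}. The function $s/(1+s)$ is a uniform limit of such $S$. Therefore
\begin{equation}\label{conv}
u_\e(t)\to u(t)\quad\text{in measure, uniformly for }t\in[\tau,T],\quad\text{and a.e.\ in }\Omega\times(0,\infty).
\end{equation}
By Fatou's lemma $\io u(t)\le\io u_0$; in particular the limit is finite a.e. It is continuous in measure for $t\ge\tau$. We may also assume that $v_\e\rightharpoonup v$ in $L^2(\tau,T;\wo)$, $g_\e\rightharpoonup g$ in $L^2(\Omega_T)$ and $j_\e\rightharpoonup j$ in $L^2(\Omega_{\tau,T})$, for all $\tau,T$. On $\{u>0\}$ define
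$$P=v^{a/2}g,\qquad J=u^{n/2}j,$$
and let both vanish elsewhere. The bounds in (D1) follow by lower semicontinuity.

\begin{lem}\label{strong}
For every $\theta\in C_c(0,\infty)$ we have $\theta(u_\e)\nabla v_\e\to\theta(u)\nabla v$ in $L^2(\Omega_{\tau,T})$.
\end{lem}
\begin{proof}
If $\alpha\le1$, put $\chi_\e=1$. If $\alpha>1$, fix $\eta>0$, let $h=\eta d^\kappa$ with $\kappa$ as in Lemma \ref{l3}, and put $\chi_\e=\chi(v_\e/h)$. Here $\chi$ is smooth and non-decreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For fixed $\e$ we have $\chi_\e=1$ near $\partial\Omega$. Thus, for bounded $\phi\in\wo$,
\begin{equation}\label{fe}
\io\chi_\e\nabla v_\e\cdot\nabla\phi=-\io f_\e\phi,\qquad f_\e=\chi_\e\Delta v_\e+\nabla\chi_\e\cdot\nabla v_\e .
\end{equation}

We claim that $\{f_\e\}$ is equi-integrable on $\Omega_{\tau,T}$. If $\alpha\le1$, then $f_\e=u_\e^{(1-\alpha)/2}g_\e$, and the claim follows from \eqref{e1} and the mass bound. If $\alpha>1$, then
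$$|f_\e|\le cd^{-a\kappa/2}|g_\e|+cd^{\kappa-2}+c1_{\{v_\e<h\}}d^{-\kappa}|\nabla v_\e|^2 .$$
The first two terms are equi-integrable because $a\kappa<1<\kappa$. For each $\rho>0$, the third is bounded in $L^2$ on $\{d\ge\rho\}$, by \eqref{int1}, \eqref{e1} and \eqref{e3}. By Lemma \ref{l3} its integral over $\{d<\rho\}$ is at most $c\rho^\varsigma$. The claim is proved.

Let $z=\min\{v,K\}$ and $\phi_\e=\min\{v_\e,K\}-z$. The functions $\phi_\e$ are bounded and tend to $0$ a.e.\ and weakly in $L^2(\tau,T;\wo)$. By \eqref{fe}, with all integrals taken within $\Omega_{\tau,T}$,
$$\int\chi_\e|\nabla\phi_\e|^2=-\int f_\e\phi_\e-\int\chi_\e\nabla z\cdot\nabla\phi_\e+\int_{\{v_\e\ge K\}}\chi_\e\nabla v_\e\cdot\nabla z .$$
The first term tends to $0$ by Egorov's theorem. The second does so because $\chi_\e\nabla z$ converges strongly in $L^2$. The third does so because $1_{\{v_\e\ge K\}}\nabla z\to0$ in $L^2$. Choose $\eta$ small and $K$ large, so that $\chi_\e=1$ and $v_\e<K$ wherever $\theta(u_\e)\ne0$. Then $\theta(u_\e)\nabla v_\e=\theta(u_\e)(\nabla\phi_\e+\nabla z)\to\theta(u)\nabla v$.
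\end{proof}

Let $\theta\in C_c^1(0,\infty)$. For small $\e$ we have $P_\e=v_\e^{a/2}g_\e$ where $u_\e\in\operatorname{supp}\theta$. So \eqref{dP} and \eqref{dJ} hold for $(u_\e,P_\e,u_\e^{n/2}j_\e)$. Consider these identities together with \eqref{chain}, for $S$ as in \eqref{ren}. By \eqref{conv} and Lemma \ref{strong}, every term is the product of a strongly and a weakly convergent sequence in $L^2(\Omega_{\tau,T})$. In the limit we obtain \eqref{ren} and, by separability, (D2).

If $\alpha\le1$, then $\Delta v_\e\rightharpoonup u^{(1-\alpha)/2}g$ in $L^1(\Omega_{\tau,T})$. This limit vanishes a.e.\ on $\{u=0\}$; for $\alpha=1$ the reason is that $u(t)\in W^{2,2}_{\rm loc}$. This proves (D3) for $\alpha\le1$. If $\alpha>1$, then (D3) follows from \eqref{int1}, \eqref{e1} and \eqref{e3}, since $u^{(3\alpha-1)/2}=v^{1+a/2}$.

The next lemma completes the proof that $(u,P,J)$ is a renormalized solution.

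\begin{lem}
As $t\to0$, $u(t)\to u_0$ in measure.
\end{lem}
\begin{proof}
If $u_0^\alpha\in\wo$, this follows from \eqref{conv} with $\tau=0$. So let $\alpha>1-\frac2N$. Take $t_i\to0$ such that $u(t_i)$ generates a Young measure $(\mu_x)$ on $[0,\infty)$. Its mean $\bar u(x)$ satisfies $\io\bar u\le\io u_0$. We must show that $\mu_x=\delta_{u_0(x)}$ a.e.

\emph{The case $n\le\alpha$.} By \eqref{a1} and \eqref{e4}, $|\io(u_\e(t)-u_{0\e})\phi|\le ct^\gamma\|\nabla\phi\|_\infty$. The function $G$ is superlinear, so by \eqref{e1} the functions $u_\e(t)$ and $u(t)$ form an equi-integrable family. Hence $\bar u=u_0$. Also $\io\langle\mu_x,G\rangle\le\io G(u_0)$. Strict convexity of $G$ gives the claim.

\emph{The case $n>\alpha$.} Now $G'(\infty)$ is finite. The function $F(s)=G(s)-G'(\infty)s$ is strictly convex and strictly decreasing, with $F'(s)=-\frac\alpha{n-\alpha}s^{\alpha-n}$ and $F(s)=o(s)$ at infinity. We first show that
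\begin{equation}\label{q4}
\int_0^1\!\int_{K}v_\e^aQ_\e^2\le c(K)\qquad\text{for compact }K\subset\Omega .
\end{equation}
By \eqref{int1} it suffices to bound $w_\e=v_\e^{1+a/2}=u_\e^{(3\alpha-1)/2}$ in $L^2(\Omega_1)$. For $\alpha\ge\frac13$ use \eqref{e3}. Let $\alpha<\frac13$. By \eqref{e1} and conservation of mass,
$$\limsup_{\e\to0}\,\sup_t\io F(u_\e(t))\le\io F(u_0)<F(0)|\Omega| .$$
The negative parts of $F(u_\e(t))$ are equi-integrable. So, by Fatou's lemma, no sequence $u_{\e_i}(s_i)$ with $\e_i\to0$ tends to $0$ in measure. Hence there is $c_0>0$ with $|\{u_\e(t)\ge c_0\}|\ge c_0$ for all $t$ and small $\e$. On this set $w_\e\le c$. Poincar\'e's inequality and Lemma \ref{l1}(i) with $b=a$, $q=2+a<0$ give
$$\|w_\e\|_2^2\le c+c\|\nabla w_\e\|_2^2\le c+cA_\e^{1/2}\|w_\e\|_2 .$$
This proves \eqref{q4}.

Let $\Theta$ be smooth and non-decreasing, with $\Theta=0$ on $(-\infty,-2]$ and $\Theta=1$ on $[-1,\infty)$. For $L\ge1$ put $\theta_L(s)=\Theta(L^{-1}\ln s)$. Define $F_L$ by $F_L''=\theta_LF''$ and $F_L=F$ on $[1,\infty)$. Then $F_L$ is Lipschitz, $F_L\uparrow F$ as $L\to\infty$, and $|F_L'(s)|s^{n/2}\le c_L(1+s)^{\alpha/2}$. Let $0\le\zeta\in C_c^\infty(\Omega)$. Omitting the index $\e$, we get from \eqref{chain} and an integration by parts
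$$\frac d{dt}\io\zeta F_L(u)=\io F_L'(u)u^{n/2}j\cdot\nabla\zeta-\io v^a\Delta v\,\big(\zeta\theta_L(u)\Delta v+\zeta\nabla\theta_L(u)\cdot\nabla v+\theta_L(u)\nabla\zeta\cdot\nabla v\big).$$
Integrate over $(0,t)$, $t\le1$, and consider the four terms on the right. The first is at most $c_Lt^\gamma$ by \eqref{e4}. The second is non-positive. Since $|\nabla\theta_L(u)\cdot\nabla v|\le cQ/L$, the third is at most $c/L$ by \eqref{e1} and \eqref{q4}. By H\"older's inequality and the same bounds, the fourth is at most
$$c\Big(\int_{\Omega_t}\theta_L(u)^4u^{3\alpha-1}\Big)^{1/4}\le c_Lt^{\gamma'}$$
for some $\gamma'\in(0,\gamma]$. Here we use \eqref{e3} if $\alpha>\frac13$; otherwise the integrand is bounded. Letting $\e\to0$, we find
$$\io\zeta F_L(u(t))\le\io\zeta F(u_0)+\frac cL+c_Lt^{\gamma'} .$$
Now let $t=t_i\to0$ and then $L\to\infty$. As $\zeta$ is arbitrary, Jensen's inequality gives
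$$F(\bar u)\le\langle\mu_x,F\rangle\le F(u_0)\quad\text{a.e.}$$
Thus $\bar u\ge u_0$, and the mass bound forces $\bar u=u_0$. So equality holds in Jensen's inequality, and $\mu_x=\delta_{u_0(x)}$.
\end{proof}

\begin{lem}\label{mass}
Under (H3), $u_\e(t)\to u(t)$ in $L^1(\Omega)$ for every $t>0$.
\end{lem}
\begin{proof}
It suffices to prove equi-integrability. If $\alpha>\alpha_*$, then \eqref{e2} and the Sobolev inequality bound $u_\e(t)$ in some $L^s$ with $s>1$.

Let $\alpha\le\alpha_*$ and $n\le2\alpha$. Then $u_0^\alpha\in\wo$ by (H2). For $k>1$ let $S$ vanish on $[0,k]$ and satisfy $S''(s)=(s\ln k)^{-1}1_{(k,k^2)}(s)$. Then $(s-k^2)^+\le S(s)\le(s-k)^+$. By \eqref{chain} and \eqref{e2},
$$\io(u_\e(t)-k^2)^+-\io(u_{0\e}-k)^+\le\frac1{\alpha\ln k}\int_0^t\!\int_{\{u_\e>k\}}u_\e^{\frac n2-\alpha}|j_\e||\nabla v_\e|\le\frac{c\sqrt t}{\ln k}.$$
Letting $k\to\infty$ gives equi-integrability.
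\end{proof}

Under (H3) the mass of $u$ is therefore constant. Together with continuity in measure, this gives $u\in C([0,\infty);L^1(\Omega))$ by Scheff\'e's lemma. Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}\label{sec5}
We need two more estimates on convex domains.

\begin{lem}\label{cvx}
Let $\Omega$ be convex and $\alpha\ge1$. Then
$$\int_{\Omega_T}v_\e(\Delta v_\e)^2\le3\io G_{\alpha+1}(u_{0\e}),\qquad(1-3a)\int_{\Omega_T}(\Delta v_\e)^2\le\io G_1(u_{0\e}).$$
\end{lem}
\begin{proof}
With $b=\beta/\alpha-1$, formula \eqref{chain} gives
$$-\frac d{dt}\io G_\beta(u_\e)=\io P_\e\dv(v_\e^b\nabla v_\e)=\io v_\e^{a+b}\Delta v_\e(\Delta v_\e+bQ_\e).$$
For $\beta=\alpha+1$ we have $a+b=1$ and $0<b\le1$. For $\beta=1$ we have $b=-a$. In both cases apply Lemma \ref{l4}.
\end{proof}

\emph{Proof of (C1).} Suppose that $u_\e$ is bounded in $L^s(\Omega_{\tau,T})$ for some $s>n$. Then $u_\e^{n/2}\to u^{n/2}$ in $L^2$, so $u_\e^{n/2}j_\e\rightharpoonup J$ in $L^1(\Omega_{\tau,T})$. By Lemma \ref{mass} we can pass to the limit in \eqref{a1}, and $u$ is a weak solution. It remains to find such an $s$.

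By \eqref{e2} we may take any $s$ if $N\le2$, and $s=\frac{2\alpha N}{N-2}$ if $N\ge3$. Suppose that $N\geq3$ and that the second number in the definition of $n_*$ is the larger one. Then $a+\frac4{N-2}>0$, so Lemma \ref{l1}(ii) applies with $b=a$ and $r=\frac{2N}{N-2}$. It gives $s=3\alpha-1+\frac{8\alpha}{N-2}$.

Finally let $\Omega$ be convex, $\alpha\ge1$ and $n\ge n_*$. Then $n>\alpha+1$, which implies $G_{\alpha+1}(y)\le G(y)+cy$ for $y>0$. So the first bound in Lemma \ref{cvx} is uniform in $\e$. Lemma \ref{l1}(ii) with $b=1$ and the same $r$ gives $s=3\alpha+\frac{8\alpha}{N-2}$.

\emph{Proof of (C2) and (C3).} In both cases $u$ is a weak solution by (C1). To obtain \eqref{lx} it is enough to show that
\begin{equation}\label{Y}
\Lambda=\big(u^n|P|+u^{n-1}|P||\nabla u|\big)1_{\{u>0\}}\in L^1(\Omega_T).
\end{equation}
Indeed, choose $\theta_k\in C_c^1(0,\infty)$ equal to $s^n$ on $[1/k,k]$, with $|\theta_k|+s|\theta_k'|\le cs^n$. Then \eqref{dJ} and dominated convergence give, for a.e.\ $t$,
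$$u^nP\in W^{1,1}(\Omega),\qquad J=\nabla(u^nP)-nu^{n-1}P\nabla u .$$
Insert this in the weak formulation on $(\tau,T)$, integrate by parts, and let $\tau\to0$.

In case (C2) let $q=(2n+\alpha-1)/\alpha>1$ and $w=v^{q/2}$. Both $\alpha q$ and $\alpha(2q-2-a)=4n-\alpha-1$ lie in $(0,3\alpha-1+\frac4N]$. Lemma \ref{l1}(i), \eqref{e1} and \eqref{e3} show that $w\in L^2(0,T;\wo)$. Since $\Lambda\le c|g|(w+|\nabla w|)$, we have \eqref{Y}.

In case (C3) we have $a<\frac13$, and both bounds in Lemma \ref{cvx} are uniform. Apply Lemma \ref{l4}, and Lemma \ref{l1}(ii) with $b=1$, $r=1/\alpha$, and let $\e\to0$. We get $v\in L^2(0,T;W^{2,2}(\Omega))$, $\nabla v\cdot\nu=0$, $P=v^a\Delta v$, and
$$\nabla\sqrt v\in L^4(\Omega_T),\qquad\sqrt v\,\Delta v\in L^2(\Omega_T),\qquad u\in L^{3\alpha+4/N}(\Omega_T),$$
as well as $w=u^{3\alpha/2+1/N}\in L^2(0,T;\wo)$. On $\{u>0\}$ we have
$$\Lambda=|\Delta v|\,\big(u^{n+\alpha-1}+\alpha^{-1}u^{n-1}|\nabla v|\big).$$
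Where $u\le1$ this is at most $c|\Delta v|(1+|\nabla\sqrt v|)$, because $n\ge1-\frac\alpha2$. Where $u>1$ it is at most $c\sqrt v\,|\Delta v|(w+|\nabla w|)$, because $n\le\alpha+1+\frac1N$. This proves \eqref{Y} and the theorem.

\section{Proof of Theorem \ref{thm3}}\label{sec6}
We first show that a radial function with bounded dissipation has little mass near the origin. Write $r=|x|$, and let primes denote radial derivatives.

\begin{lem}\label{poh}
Let $\Omega$ be the unit ball, $N\ge3$, and assume (H4). Let $(u,P,J)$ satisfy (D2) and (D3) at a fixed time, with $u$ radial, $A<\infty$, and
$$\io u+\io G(u)+E+D\le K .$$
Then $u\le c(K)\,r^{\gamma-N}$, where $\gamma>0$ depends only on $\alpha,n,N$.
\end{lem}
\begin{proof}
By (H4), $\lambda_0=N-2-2\alpha N$ lies in $(0,1)$, and $p=(1-n)^+/(2\alpha)<2$. We choose $\lambda\in(\lambda_0,1)$ and $k>0$ such that
\begin{gather}
0<\lambda\Gamma<\frac{\lambda_0}2,\qquad\text{where}\quad\Gamma=\frac{2\alpha(N+k)}{N-2-\lambda}-\frac12-\alpha,\label{c1}\\
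2-(N-2)p-\lambda(2-p)>0 .\label{c2}
\end{gather}
This is possible by continuity. At $\lambda=\lambda_0$, $k=0$ we have $\Gamma=\frac12-\alpha$, and the left side of \eqref{c2} equals $N(n-3+4\alpha+\frac6N)$ if $n<1$ and $2-2\lambda_0$ if $n\ge1$.

For $\eta\in(0,1)$ put $\omega=(r^k+\eta)^{-\lambda/k}$ and $\mu=-r\omega'/\omega$. Then
$$\omega\le r^{-\lambda},\qquad0\le\mu\le\lambda,\qquad0\le r\mu'\le k\mu .$$
Set
$$X=\int_{B_{1/2}}\omega\,v'^2dx,\qquad Y=\int_{B_{1/2}}\mu\omega\,v'^2dx\le\lambda X,\qquad H=\int_{B_{1/2}}\mu\omega\frac{v^2}{r^2}dx .$$
These are finite, since $\omega$ is bounded and $\|v\|_{\wo}\le c$. We shall bound $X$ independently of $\eta$.

Since $v$ is radial, $v\le c$ for $r\ge\frac12$. The function $r^\lambda\omega$ is non-decreasing and $\lambda<N-2$, so $\int_r^\infty s^{1-N}\omega(s)^{-1}ds\le cr^{2-N}/\omega(r)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{ptw}
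v^2\le c(1+X)\,r^{2-N}/\omega\qquad\text{for }0<r<1.
\end{equation}
Next, $(r^{N-2}\mu\omega)'\ge(N-2-\lambda)r^{N-3}\mu\omega$. Multiplying by $v^2$ and integrating by parts, we get $(N-2-\lambda)H\le c+2(YH)^{1/2}$. Hence
\begin{equation}\label{hardy}
H^{1/2}\le\frac2{N-2-\lambda}Y^{1/2}+c .
\end{equation}
We also have
\begin{equation}\label{flux}
\int_{\{u>0\}}u^{1-n}|J|\,r\omega\le D^{1/2}\Big(\int_{\{u>0\}}u^{2-n}r^2\omega^2\Big)^{1/2}\le c(1+X)^{p/2}.
\end{equation}
Indeed, if $n\ge1$, then $r\omega\le1$ and $u^{2-n}\le c(1+u+G(u))$. If $n<1$, then \eqref{ptw} and \eqref{c2} give $u^{1-n}r^2\omega^2\le c(1+X)^p$, and we use the mass bound.

Now let $Z=\psi(r)x$ with $\psi\in C_c^\infty(0,1)$. Away from the origin $u$ is bounded, so $\Delta v=u^{1-\alpha}P$ is square integrable there. Let $\theta(s)$ tend to $s$ in \eqref{dJ}, as in Section \ref{sec5}. This gives
$$\alpha\int_{\{u>0\}}u^{1-n}J\cdot Z=-\io\Delta v\,(\nabla v\cdot Z+\alpha v\dv Z).$$
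Integrating by parts and using $\dv Z=N\psi+r\psi'$, we arrive at
\begin{equation}\label{pohid}
\alpha\int_{\{u>0\}}u^{1-n}J\cdot Z=\io\Big(-\frac{\lambda_0}2\psi+\Big(\alpha+\frac12\Big)r\psi'\Big)v'^2+\alpha\io vv'\,(N\psi+r\psi')' .
\end{equation}
Let $\chi$ be a smooth cut-off, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Take $\psi=\omega(r)\chi(r)(1-\chi(r/\rho))$ and let $\rho\to0$. The part of the right side of \eqref{pohid} over $B_\rho$ is bounded by $c(\eta)\int_{B_\rho}(v'^2+v^2/r^2)$, which tends to $0$ by Hardy's inequality. The part over $\{r>\frac12\}$ is bounded independently of $\eta$. Moreover,
$$|r(N\omega+r\omega')'|=\big(r\mu'+\mu(N-\mu)\big)\omega\le(N+k)\mu\omega .$$
With \eqref{flux} we obtain
$$\frac{\lambda_0}2X+\Big(\alpha+\frac12\Big)Y\le\alpha(N+k)(YH)^{1/2}+c(1+X)^{p/2}.$$
By \eqref{hardy} and $Y\le\lambda X$, this implies
$$\Big(\frac{\lambda_0}2-\lambda\Gamma\Big)X\le cX^{1/2}+c(1+X)^{p/2}.$$
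In view of \eqref{c1} and $p<2$, we conclude that $X\le c$. Let $\eta\to0$ in \eqref{ptw} to get $u^{2\alpha}\le cr^{2-N+\lambda}$. This is the assertion, with $\gamma=(\lambda-\lambda_0)/(2\alpha)$.
\end{proof}

We can now prove the theorem. Fix a radial $0\le\varphi\in C_c^\infty(\Omega)$ with $\io\varphi^{1/\alpha}=1$, and for $i\in\mathbb N$ put
$$u_{0,i}(x)=\big(1+i^{\alpha N}\varphi(ix)\big)^{1/\alpha}.$$
Then $|\Omega|+1\le\io u_{0,i}\le c$, and the energy is $E_i=i^{-\lambda_0}\|\nabla\varphi\|_2^2\to0$. Since $n>2\alpha$ by (H4), we have $G(s)\le cs$ for $s\ge1$. So $\io G(u_{0,i})\le c$. The radial case of Lemma \ref{app} and Section \ref{sec4} provide a radial renormalized solution with datum $u_{0,i}$.

Let $u$ be any radial solution with this datum, renormalized or weak. By (D1), $D(t)\le1$ outside a set of times of measure at most $E_i/(2\alpha)$. At almost all of the remaining times Lemma \ref{poh} applies, with $K$ independent of $i$ and $u$. Hence there is $\rho>0$, independent of $i$ and $u$, such that at these times
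\begin{equation}\label{in}
\int_{B_\rho}u(t)\le\tfrac14 .
\end{equation}
Let $\phi$ be smooth, with $0\le\phi\le1$, $\phi=0$ on $B_{\rho/2}$ and $\phi=1$ outside $B_\rho$. By radial symmetry and (D1), $u\le c(\rho)$ on the support of $\phi$. So \eqref{ren} holds for this $\phi$ with $S(u)=u$, for either kind of solution. For $t\le T$ and large $i$ it yields
\begin{equation}\label{out}
\io u(t)\phi\le\io u_{0,i}\,\phi+c(\rho)\int_0^TD^{1/2}\le|\Omega|+c(\rho)(TE_i)^{1/2}\le|\Omega|+\tfrac14 .
\end{equation}
Take $i$ so large that also $E_i\le\alpha T$. By \eqref{in} and \eqref{out},
$$\io u(t)\le|\Omega|+\tfrac12\le\io u_{0,i}-\tfrac12$$
on a subset of $(0,T)$ of measure at least $T/2$. Weak solutions conserve mass, so no radial weak solution exists. Theorem \ref{thm3} is proved.

\end{document}
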